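\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\artanh}{artanh}
\begin{document}

\title{Exact critical behaviour of the Miller--Huse model at large coordination number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the mean-field Perron--Frobenius equation of the Miller--Huse coupled map lattice for every sufficiently large number $d$ of neighbours. We prove that a supercritical pitchfork bifurcation with classical exponents occurs at $3dg_c\simeq1+0.691/\sqrt d$, and we obtain the limiting equation of state in closed form. We then drop the mean-field approximation and prove spontaneous symmetry breaking for the deterministic model on a directed tree. Its threshold is $3dg\simeq1+0.345/\sqrt d$, so the shift is asymptotically one half of the mean-field one.
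\end{abstract}

\section{Introduction}

Lattices of chaotic maps can order like a ferromagnet although they contain no external noise \cite{sak,mh,mcm}. The standard example is the model of Miller and Huse \cite{mh}. Lepri and Just \cite{lj} studied its single-site approximation with three neighbours and found a pitchfork bifurcation with classical exponents. The existence of their critical point and the sign of the cubic coefficient both rest on numerical truncation. They also left open why the coupling acts ferromagnetically.

Later rigorous work has used other maps. Gielis and MacKay \cite{gm}, Bardet and Keller \cite{bk} and de Maere \cite{dm} proved phase transitions for systems designed to imitate probabilistic cellular automata. For globally coupled maps, a pitchfork was established for a special fractional linear family \cite{bkz}, and a bifurcation theory exists for smooth maps \cite{bl}. A modified Miller--Huse map was treated perturbatively in \cite{sjk}. We know of no proof of the ordering transition for the original map at finite coordination number, even in the mean-field approximation.

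The model is
\begin{equation}\label{cml}
x^{(\nu)}_{n+1}=(1-\eps)f(x_n^{(\nu)})+\eps h_n^{(\nu)},\qquad
h_n^{(\nu)}=\frac1d\sum_{\nu'\in\mathcal U_\nu}f(x_n^{(\nu')}),\qquad \eps=dg,
\end{equation}
where $\mathcal U_\nu$ consists of $d$ sites. The map $f$ is odd, with $f(x)=3x$ on $[0,\frac13]$ and $f(x)=2-3x$ on $[\frac13,1]$. We extend it to the line with period $4/3$. The transition will be found in the window
\begin{equation}\label{win}
3dg=1+\Delta,\qquad \Delta=\kappa/\sqrt d,\qquad |\kappa|\le\kappa_0 .
\end{equation}
Here $\kappa_0>1$ is arbitrary but fixed, and $d$ is large. Constants $C,c$ may depend on $\kappa_0$ but not on $d$.

Theorem 1 determines all stationary densities of the mean-field equation in this window, together with the critical exponents. Theorem 2 concerns the exact dynamics (\ref{cml}) on a directed tree.

Both results compare the escape rates from two wells. For a single map with prescribed noise, such rates near a crisis were calculated by Reimann \cite{rei}, and their role in fixing the invariant density is the subject of \cite{meta}. We express densities through critical orbits, as in kneading theory \cite{mt} and its random version \cite{km}. The main task here is to treat noise which the system itself generates, precisely enough to resolve the bifurcation.

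\section{Single-site dynamics}

Consider one site in a field $h_n=t+\xi_n/\eps$, with $|t|\le3/5$ and $|\xi_n|\le C$:
\begin{equation}\label{one}
x_{n+1}=T(x_n)+\xi_n,\qquad T=(1-\eps)f+\eps t .
\end{equation}
The slopes of $T$ are $\pm s$, where $s=2-\Delta$. Its central fixed point $a$ and the distances $w_\pm$ from $a$ to $\pm\frac13$ are
\[
a=-\frac{\eps t}{s-1},\qquad w_\pm=\tfrac13\mp a=\frac{1\pm t}{3}+O(\Delta).
\]
We call $[a,a+2w_+]$ and $[a-2w_-,a]$ the wells. For $s=2$ each carries a full tent map. We set
\[
\eta=d^{-1/2}\ln^2d,\qquad n_0=\lceil\ln^2d\rceil,\qquad k_0=\lceil\log_s\eta^{-1/2}\rceil .
\]

Let $e=\operatorname{sign}T'$, with $e=0$ at the turning points. The derivative of a density of bounded variation is a measure, whose total variation we denote by $\|\rho'\|$. Differentiating the Perron--Frobenius equation branch by branch gives
\begin{equation}\label{der}
s\rho_{n+1}'=(T+\xi_n)_*(e\rho_n')-2\alpha_n^+\delta_{T(1/3)+\xi_n}+2\alpha_n^-\delta_{T(-1/3)+\xi_n}.
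\end{equation}
The star denotes the image measure. The numbers $\alpha_n^+$ and $\alpha_n^-$ are the sums of $\rho_n$ over the maxima and minima of $T$, with one-sided limits averaged.

A one-sided limit of $\rho$ is at most its mean plus its variation on an adjacent interval. Hence a continuous map with slopes $\pm S$, whose turning points are at least $\ell$ apart, takes variation $V$ to at most $(2V+2/\ell)/S$ (cf.\ \cite{ly}). For $r\le1/20$, call the time $n$ \emph{$r$-bad} if one of $T(\pm\frac13)+\xi_n$ lies within $r$ of a turning point. Otherwise the turning points of the two-step map are at least $r/s$ apart. Thus
\begin{equation}\label{LY}
\|\rho_{n+2}'\|\le
\begin{cases}1.1\,\|\rho_n'\|+4&\text{always},\\
0.6\,\|\rho_n'\|+2/r&\text{if $n$ is not $r$-bad.}\end{cases}
\end{equation}
A time with $|\xi_n|\le\eta$ is not $\frac1{20}$-bad.

Iteration of (\ref{der}) involves the orbits $X_k^\pm$ of (\ref{one}) with $X_0^\pm=\pm\frac13$. Define
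\[
\theta_k^\pm=\prod_{j=1}^{k-1}e(X_j^\pm),\qquad
D^\pm=\sum_{k\ge1}s^{-k}\theta_k^\pm,\qquad
N=s\xi_0-\sum_{j\ge0}s^{-j}\xi_{j+1}.
\]
Suppose that $|\xi_n|\le\eta$ for $0\le n\le n_0$. Each orbit visits an outer branch once and then stays on the central branch until time $k_0$:
\begin{equation}\label{orb}
\begin{aligned}
X_1^\pm&=a\pm2w_\pm+O(\eta),\\
X_k^\pm&=a+s^{k-2}(\pm s\Delta w_\pm-N)+O(\eta),\quad \theta^\pm_k=-1\qquad(2\le k\le k_0).
\end{aligned}
\end{equation}

To sum the remaining terms of $D^\pm$, put $|z|_w=z/w_+$ for $z\ge0$ and $|z|_w=-z/w_-$ for $z<0$. The function $Y(x)=(s-|x-a|_w)/(s-1)$ satisfies
\[
Y(x)-s^{-1}e(x)\,Y(T(x))=1
\]
on both wells, including the turning points. The orbits stay within $O(\eta)$ of the wells until time $n_0$. The sum therefore telescopes:
\[
\sum_{k\ge k_0}s^{-k}\theta^\pm_k=-s^{-k_0}Y(X^\pm_{k_0})+O(\eta^{3/2}).
\]
With (\ref{orb}) we obtain $s^2(s-1)D^\pm=-s\Delta+|\pm s\Delta w_\pm-N|_w+O(\eta^{3/2})$. Writing $(z)_+=\max(z,0)$, this reads
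\begin{equation}\label{D}
s^2(s-1)D^\pm=\mp\frac N{w_\pm}+\Bigl(\frac1{w_+}+\frac1{w_-}\Bigr)(\pm N-s\Delta w_\pm)_++O(\eta^{3/2}).
\end{equation}
The positive part is the amount by which the noise exceeds the margin $s\Delta w_\pm$ that protects a well.

\section{Mean-field approach}

The stationary mean-field equation of \cite{lj} requires that
\begin{equation}\label{mf}
x\ \text{has the law of}\ (1-\eps)f(x_0)+g\sum_{i=1}^df(x_i)+\eps b,
\end{equation}
where the $x_i$ are independent copies of $x$. We have added a small symmetry breaking field $b$. By a solution we mean one with a density $\rho$. It is then invariant for (\ref{one}), with independent centred $\xi_n$ and $t=\av f+b$. The magnetisation is $m=\av x=t-(1-\eps)b$. For $b=0$, the inequality $f(x)\le2-3x$ on $[-1,1]$ and its mirror image give
\begin{equation}\label{half}
m=\av f=t,\qquad |m|\le\tfrac12 .
\end{equation}

By Hoeffding's inequality, $\mathbb P(|\xi_n|>\eta)\to0$. The average of (\ref{LY}) then takes variation $V$ to at most $0.7V+40$. Approximating an invariant density in $L^1$ by smooth ones and iterating, we find $\|\rho'\|\le134$. So the density $\mu$ of $f(x)$ lies in the compact convex set $\mathcal M$ of probability densities on $[-1,1]$ with $\|\mu'\|\le100$. All these densities have variance at least $2v_0$, for some $v_0>0$.

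We first regard the mean and variance of the field as free parameters. Let $(t,v,\kappa)$ range over the box $|t|\le3/5$, $v_0\le v\le2$, $|\kappa|\le\kappa_0$. For $\mu\in\mathcal M$, let $q$ be the density of the standardised sum of $d$ independent variables of law $\mu$. Take
\[
\xi_n=\sigma W_n,\qquad \sigma=\eps\sqrt{v/d},
\]
with independent $W_n$ of density $q$. Variations of $\mu$ are measured in the norm dual to $C^6[-1,1]$.

If $\phi$ is the standard Gaussian density, then
\begin{equation}\label{clt}
|q^{(i)}(W)-\phi^{(i)}(W)|\le Cd^{-1/2}e^{-|W|}\qquad(i\le6).
\end{equation}
The same bound holds for the $\mu$-derivatives of $q^{(i)}$ of orders one to six. To see this, invert the Fourier transform of $q$ along $\operatorname{Im}\omega=\pm1$. For $|\omega|\le c\sqrt d$ the transform equals $\exp(-\omega^2/2+d^{-1/2}\omega^3H)$, where $H$ and its $\mu$-derivatives are bounded. For larger $|\omega|$, bounded variation shows that each of the $d$ uncentred factors has modulus at most $\min(1-c',C\sqrt d/|\omega|)$ with $c'>0$. Their product dominates the centring factor $e^{O(\sqrt d)}$ and the powers of $d|\omega|$ produced by differentiation.

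The chain (\ref{one}) is a Feller chain on a compact interval and its noise has a density. It therefore has an invariant density $\rho$, and again $\|\rho'\|\le134$. Averaging and iterating (\ref{der}) yields
\[
\rho'=2\alpha^-\pi^--2\alpha^+\pi^+,\qquad
\pi^\pm=\sum_{k\ge1}s^{-k}\av{\theta_k^\pm\delta_{X_k^\pm}} .
\]
Since $\int\rho'=0$, we have $\alpha^+\av{D^+}=\alpha^-\av{D^-}$.

By (\ref{clt}), $\sqrt d\,N$ is within $O(d^{-1/2})$, on Lipschitz functions, of a centred Gaussian with variance
\[
\tau^2=\tfrac v9\bigl(4+1+\tfrac14+\cdots\bigr)=\tfrac{16}{27}v .
\]
Hence (\ref{D}) gives
\begin{equation}\label{avD}
\sqrt d\,\av{D^\pm}=\frac\tau4\Bigl(\frac1{w_+}+\frac1{w_-}\Bigr)G(u(1\pm t))+O(d^{-1/5}),
\end{equation}
where
\begin{equation}\label{G}
G(u)=\int_u^\infty(y-u)\phi(y)\,dy,\qquad u=\kappa\sqrt{\frac3{4v}} .
\end{equation}
In particular $\av{D^\pm}>0$, and normalisation determines $\rho$ uniquely. If $\Psi$ is the primitive of a bounded function $\psi$ with $\Psi(a)=0$, then
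\begin{equation}\label{exact}
\int\psi\rho=\frac{\av{D^-}\,\pi^+(\Psi)-\av{D^+}\,\pi^-(\Psi)}
{\av{D^-}\,\pi^+(x-a)-\av{D^+}\,\pi^-(x-a)} .
\end{equation}

Equation (\ref{orb}) shows that $\pi^\pm(\Psi)=\frac12\Psi(a\pm2w_\pm)+O(d^{-1/5})$. Up to this error, $\rho$ is uniform on each well. The wells have weights $(1\pm M)/2$, where $M=M(t,u)$ is given by
\begin{equation}\label{M}
\frac{1+M}{1-M}=\frac{(1+t)\,G(u(1-t))}{(1-t)\,G(u(1+t))}.
\end{equation}
In the limit $f(x)$ is uniform on $[-t,1]$ or on $[-1,-t]$, according to the well. Its mean and variance are
\begin{equation}\label{lim}
m_\infty=\frac{M-t}2,\qquad
v_\infty=\frac{1+t^2+2Mt}{12}+\frac{1-M^2}4 .
\end{equation}

Critical exponents at fixed $d$ require convergence of derivatives as well. We obtain it in coordinates which move with the wells. Write $x=\Theta(\zeta)$, where $\Theta$ interpolates linearly between
\[
\Theta(0)=a,\qquad \Theta(\pm1)=a\pm2w_\pm,\qquad\Theta(\pm2)=\pm1,
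\]
and has unit slope outside $[-2,2]$. All turning points have fixed $\zeta$-coordinates. So the $\theta_k^\pm$, as functions of the path $(\zeta_j)$, do not depend on the parameters. A path of $n$ steps has density
\begin{equation}\label{path}
\prod_{k<n}\sigma^{-1}\Theta'(\zeta_{k+1})\,q(W_k),\qquad
\sigma W_k=\Theta(\zeta_{k+1})-T(\Theta(\zeta_k)).
\end{equation}

Let $\zeta^*$ be the image of $\zeta$ under the full tent maps of $[0,1]$ and $[-1,0]$ that fix $0$, and let $\zeta^*=0$ for $|\zeta|>1$. The difference $T(\Theta(\zeta))-\Theta(\zeta^*)$ and its parameter derivatives are $O(\sigma+(|\zeta|-1)_+)$. The parameter derivatives of $\Theta(\zeta')-\Theta(\zeta^*)$ are bounded by a constant times its modulus. Moreover $(|\zeta_k|-1)_+\le C\sigma(1+|W_{k-1}|)$. Every parameter derivative of $W_k$ is therefore $O(1+|W_k|+|W_{k-1}|)$, with $W_{-1}=0$.

Now differentiate (\ref{path}) $j\le5$ times in $(t,v,\kappa,\mu)$ and return to the variables $W_k$. By (\ref{clt}), the result is dominated by $O(n^j)$ product densities. In each of them at most $2j$ factors differ from $q$, and those are bounded by $Ce^{-|W|/2}$. A derivative in $\mu$ supplies an extra factor $d^{-1/2}$.

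For $\psi$ a $C^6$ function of $f(x)$, the quantity $\Psi(\Theta(\zeta))$ has bounded parameter derivatives of these orders. Since $\sum k^5s^{-k}<\infty$, the derivatives of $\pi^\pm(\Psi)$ are bounded. For $D^\pm$ we can say more:
\begin{itemize}
\item The terms with $k>n_0$, and the paths with $|W_k|>\ln^2d$ for some $k\le n_0$, contribute less than any power of $1/d$.
\item On the other paths, the sum of the first $n_0$ terms is $O(\eta)$ by (\ref{D}). Its derivatives act only on $s$ and are $O(d^{-1/2})$.
\end{itemize}
Thus the derivatives of $\sqrt d\,\av{D^\pm}$ are $O(\ln^Cd)$. By (\ref{avD}), the same holds for (\ref{exact}). All derivatives involving $\mu$ are $O(d^{-1/2}\ln^Cd)$.

The map sending $\mu$ to the density of $f(x)$ is therefore a contraction of $\mathcal M$. Its fixed point is a $C^4$ function of $(t,v,\kappa)$, with derivatives $O(\ln^Cd)$. The usual difference quotient proof applies, because Taylor's formula holds between any two points of the convex set $\mathcal M$. Let $m_d$ and $v_d$ be the mean and variance of the fixed point. They differ from (\ref{lim}) by $O(d^{-1/5})$. The interpolation inequality $\|\cdot\|_{C^3}\le C\|\cdot\|_{C^0}^{1/4}\|\cdot\|_{C^4}^{3/4}$ now gives
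\begin{equation}\label{C3}
(m_d,v_d)\to(m_\infty,v_\infty)\quad\text{in }C^3 .
\end{equation}
By construction, the solutions of (\ref{mf}) with $|t|\le3/5$ correspond one to one to the solutions of
\begin{equation}\label{red}
t=m_d(t,v,\kappa)+b,\qquad v=v_d(t,v,\kappa).
\end{equation}
Uniqueness of the fixed point makes $m_d$ odd and $v_d$ even in $t$.

\section{Bifurcation analysis}

For $b=0$, the limit of (\ref{red}) is $t=m$, $M=3m$, $v=(1-5m^2)/3$. Define $R=-G'/G$ and
\[
K(u,m)=\frac u2\int_{-1}^1R(u(1+my))\,dy,\qquad
\Lambda(m)=\frac{\artanh3m-\artanh m}{m}.
\]
Equation (\ref{M}) says that $\artanh M=\artanh t+tK(u,t)$. So $M=3m$ holds exactly when $m=0$, or when $|m|<\frac13$ and
\begin{equation}\label{eos}
K(u,m)=\Lambda(m).
\end{equation}

We need some bounds on $R>0$. The function $G$ is log-concave, being a convolution of log-concave functions. The ratio $G/\phi=\int_0^\infty ye^{-uy-y^2/2}dy$ is decreasing and log-convex. Hence $R>u$ and $0\le R'\le1$. From $G''=G-uG'$ we get
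\begin{equation}\label{ric}
R'=R^2-uR-1,\qquad R'''=(2R-u)R''-2R'(1-R').
\end{equation}
As $R''=(2R-u)R'-R$ grows at most linearly, we may integrate the second equation from infinity. This gives $0\le R''\le1/(2u)$ for $u>0$.

We have $K\le0$ for $u\le0$, while $K$ increases from $0$ to $\infty$ on $u>0$. Thus (\ref{eos}) has a unique root $u=U(m)$. It is smooth and even, and it diverges as $m\to\frac13$. Its value $u_c=U(0)$ solves $uR(u)=2$, that is,
\begin{equation}\label{uc}
3u_c\int_{u_c}^\infty\phi=2\phi(u_c).
\end{equation}
Tables of the normal distribution give $u_c\approx1.036$. By (\ref{G}), the ordered branch is
\begin{equation}\label{kmf}
\kappa=\kappa_{\rm MF}(m):=\tfrac23\,U(m)\sqrt{1-5m^2}.
\end{equation}

To decide the order of the transition, we show that $\kappa_{\rm MF}$ increases on $(0,\frac13)$. Write $K=\Lambda=2+E$ on the branch. Convexity gives $K\ge uR(u)$, and then $R'\ge0$ in (\ref{ric}) implies
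\[
u^2\le\frac{K^2}{1+K}\le\frac43+E .
\]
The bounds on $R'$ and $R''$, the latter used at arguments above $2u/3$, give
\begin{equation}\label{Ku}
u\,\partial_uK\le K+u^2\le\tfrac{10}3+2E,\qquad \partial_mK\le\tfrac14u^2m .
\end{equation}
Also $\Lambda=\sum_{j\ge0}\lambda_jm^{2j}$, with $\lambda_j=(3^{2j+1}-1)/(2j+1)$. Since $\lambda_{j+1}/\lambda_j\ge9(2j+1)/(2j+3)$, we have $(2j+2)\lambda_{j+1}-10j\lambda_j\ge11\lambda_j$ for $j\ge1$. Hence $(1-5m^2)\Lambda'/m\ge\frac{52}3+11E$, and
\begin{equation}\label{mono}
\frac{U'}U=\frac{\Lambda'-\partial_mK}{u\,\partial_uK}
\ge\frac{17+\frac{43}4E}{\frac{10}3+2E}\,\frac m{1-5m^2}\ge\frac{5.1\,m}{1-5m^2}.
\end{equation}
It follows that $(\ln\kappa_{\rm MF})'\ge m/10$. In particular $\kappa_{\rm MF}''(0)>0$.

Invertible row operations bring the limit system at $b=0$ to the form
\[
m(K-\Lambda)=0,\qquad v=(1-5m^2)/3 .
\]
By (\ref{mono}), all its solutions are nondegenerate except $m=0$ at $\kappa_c=2u_c/3$. Away from this point, (\ref{C3}) and compactness show that (\ref{red}) has exactly one solution near each limiting solution, and no others.

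Near the critical point, the second equation of (\ref{red}) can be solved for $v$, since $\partial_vv_\infty=0$ at $t=0$. The first then becomes $b=B_d(t,\kappa)$. The function $B_d$ is odd in $t$ and converges in $C^3$ to $B=(3t-M)/2$. Expanding with the help of (\ref{ric}), we find
\begin{equation}\label{nf}
B=t\left[-c_1(\kappa-\kappa_c)+c_3t^2+o(|\kappa-\kappa_c|+t^2)\right],
\end{equation}
where
\begin{equation}\label{coef}
c_1=\frac{9(2-u_c^2)}{4u_c},\qquad
c_3=\frac{12+6u_c^2-u_c^4}4-\frac{15(2-u_c^2)}4 .
\end{equation}
Both are positive, since $u_c^2\le4/3$ and $c_3=c_1\kappa_{\rm MF}''(0)/2$.

The quotient $B_d/t$ converges in $C^2$. Its zero set is therefore an even graph $\kappa=\kappa_d(t)$ with $\kappa_d''>0$. Moreover, $B_d$ has an expansion (\ref{nf}) about $\kappa_d(0)$, with coefficients tending to (\ref{coef}). The corresponding expansion of $\partial_tB_d$ has $3c_3t^2$ in place of $c_3t^2$. Since $\partial m/\partial b=1/\partial_tB_d-(1-\eps)$, we have proved the following.

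\begin{theorem}
For every $\kappa_0>1$ and all sufficiently large $d$, there is a critical coupling
\[
g_c=\frac1{3d}\Bigl(1+\frac{2u_c/3+o(1)}{\sqrt d}\Bigr)
\]
with these properties in the window (\ref{win}).
\begin{enumerate}
\item For $b=0$, equation (\ref{mf}) has exactly one solution if $g\le g_c$, and it is symmetric. If $g>g_c$ it has exactly three, with magnetisations $0$ and $\pm m\ne0$.
\item For fixed $\kappa>\kappa_c$ and $d\to\infty$, $m$ tends to the unique root of (\ref{kmf}) in $(0,\frac13)$.
\item For fixed $d$ there are positive constants $A,A',\Gamma$ such that $m\sim A(g-g_c)^{1/2}$ as $g\downarrow g_c$, and $m\sim A'b^{1/3}$ as $b\to0$ at $g=g_c$. The zero-field susceptibility $\partial m/\partial b$ is asymptotic to $\Gamma/(g_c-g)$ below $g_c$, and to $\Gamma/[2(g-g_c)]$ on the ordered branches.
\end{enumerate}
\end{theorem}

\section{Beyond the mean-field approximation}

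Let $\mathcal U_\nu$ now consist of the $d$ children of $\nu$ in an infinite rooted tree. As in \cite{bk}, the coupling is directed. By a \emph{homogeneous state} we mean a time-stationary law on the solutions $(x_n^{(\nu)})_{n\in\mathbb Z}$ of (\ref{cml}) with three properties:
\begin{itemize}
\item it is the same on the subtree of every site;
\item the subtrees of the children of a site are independent;
\item given the trajectories of all descendants of $\nu$, the variable $x_0^{(\nu)}$ has a density.
\end{itemize}
At a fixed time, such a state is an invariant measure of (\ref{cml}) with absolutely continuous finite-dimensional marginals. It obeys (\ref{half}). As in the dynamical cavity method (see e.g.\ \cite{cav}), the unknown is the law of a whole trajectory, so all temporal correlations are retained.

Call $x$ a \emph{response} to a stationary field $h$ if the pair is stationary, obeys (\ref{one}), and $x_n$ has a conditional density $\rho_n$ given $h$. Every response satisfies
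\begin{equation}\label{reg}
\mathbb P(\|\rho_0'\|>C/r)\le2P_r,\qquad P_r=\mathbb P(\text{time $0$ is $r$-bad}).
\end{equation}
Indeed, by the maximal ergodic theorem, outside a set of probability $2P_r$ at most half of the times $-2,-4,\dots,-2j$ are $r$-bad, for every $j$. Mollify $\rho_{-2j}$ on the scale $1/j$ and propagate it to time $0$. By (\ref{LY}), the result has variation at most $Cj\,0.66^{j/2}+C/r$. By stationarity and $L^1$-contraction, its mean $L^1$-distance from $\rho_0$ tends to zero. Lower semicontinuity of the variation gives (\ref{reg}).

Consequently, for continuous $0\le\psi\le1$,
\begin{equation}\label{ac}
\av{\psi(x_0,h)}\le2P_r+\frac Cr\Bigl\langle\int\psi(x,h)\,dx\Bigr\rangle .
\end{equation}
This bound also holds for orbits started from the uniform density at any past time, and it survives weak limits. Ces\`aro averaging therefore produces a response whenever $h_0$ has no atoms.

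Let $h$ be the average of $d$ independent copies of a stationary input $y_n\in[-1,1]$. Put
\[
t=\av{y_0},\qquad \gamma(n)=\tfrac12\av{(y_n-y_0)^2},\qquad v=\gamma(1),
\]
and assume $|t|\le\frac12$. A tilde will denote the same quantities for the output $f(x_n)$ of a response. By Hoeffding's inequality and (\ref{reg}), the event
\[
\Omega=\{|\xi_n|\le\eta\ \text{and}\ \|\rho_n'\|\le C\ \text{for all }|n|\le d\}
\]
has probability $1-O(d^{-2})$. We truncate $\alpha_n^\pm$ at a constant so large that, for $|n|\le d$, nothing changes on $\Omega$.

On $\Omega$, iterate (\ref{der}) $k_0$ times and use (\ref{orb}). For $|n|\le d/2$, the variation of $\rho_n$ outside $O(\eta^{1/2})$-neighbourhoods of $a$ and $a\pm2w_\pm$ is $O(\eta^{1/2})$. So $\rho_n$ equals $\alpha_n^\pm$ on the two wells, up to $O(\eta^{1/2})$ in $L^1$. Only a mass $O(\eta)$ crosses $a$ in one step, whence
\begin{equation}\label{slow}
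\alpha^\pm_{n+1}-\alpha^\pm_n=O(\eta^{1/2}).
\end{equation}

Over $n$ steps, an orbit follows the full tent map of its well up to $O(3^n\eta)$. Under that map a linear observable is uncorrelated at every positive lag. Finally, $f(x_n)$ is an affine function of $x_{n+1}$ up to $O(\eta)$. With $\tilde M=\av{\operatorname{sign}(x_0-a)}$, these facts give, for $n\ge1$,
\begin{equation}\label{out}
\tilde t=\frac{\tilde M-t}2+O(\eta^{1/2}),\qquad
\tilde\gamma(n)=\frac{1+t^2+2\tilde Mt}{12}+O(3^n\eta^{1/2}).
\end{equation}
In particular, every output has the property
\begin{equation}\label{white}
v\ge\tfrac1{50},\qquad|\gamma(n)-v|\le3^nd^{-1/5}\quad(n\ge1).
\end{equation}

Assume now that the input obeys (\ref{white}) as well. On $\Omega$, iterate (\ref{der}) $n_0$ times and use $\int\rho_0'=0$. Averaging, and shifting the $k$th term by $k$ time steps, yields
\begin{equation}\label{bal}
\av{\alpha_0^+D^+}=\av{\alpha_0^-D^-}+O(d^{-2}).
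\end{equation}

We must factorise these averages. Let $N_n$ and $D^\pm_n$ be the time shifts of $N$ and $D^\pm$. The coefficients in $N$ add up to $O(\Delta)$, so the constant part of the input covariance drops out as $d\to\infty$. Consider any sequence of inputs along which $(t,v,\kappa)$ converges. By (\ref{white}) and the central limit theorem, $\sqrt d\,N_n$ converges in finite-dimensional distributions to
\[
\frac{\sqrt v}3\Bigl(2Z_n-\sum_{j\ge0}2^{-j}Z_{n+j+1}\Bigr),
\]
with independent standard Gaussian $Z_n$. This process is ergodic and has variance $\tau^2$.

By (\ref{D}), $\sqrt d\,D_n^\pm$ is bounded in $L^2$. Stationarity and (\ref{slow}) then give, for each fixed $\ell$,
\[
\sqrt d\,\av{\alpha_0^\pm D^\pm}=\Bigl\langle\alpha_0^\pm\,\frac1\ell\sum_{n<\ell}\sqrt d\,D_n^\pm\Bigr\rangle+o(1).
\]
Let $d\to\infty$ and then $\ell\to\infty$. The time average tends in $L^1$ to the constant in (\ref{avD}). Thus (\ref{bal}) implies $\tilde M=M(t,u)+o(1)$, with $u$ as in (\ref{G}). Uniformly over such inputs and their responses,
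\begin{equation}\label{F}
(\tilde t,\tilde v)=F(t,v)+o(1),\qquad
F(t,v)=\Bigl(\frac{M-t}2,\ \frac{1+t^2+2Mt}{12}\Bigr).
\end{equation}

The fixed points of $F$ have $t=m$, $M=3m$ and $v=(1+7m^2)/12$. Either $m=0$ or
\begin{equation}\label{kt}
\kappa=\kappa_{\rm T}(m):=\tfrac13\,U(m)\sqrt{1+7m^2}.
\end{equation}
By (\ref{mono}), $\kappa_{\rm T}$ has positive derivative on $(0,\frac13)$ and ranges from $u_c/3$ to $\infty$. In a homogeneous state, input and output have the same law. So (\ref{white}) holds, and $(m,v)$ is within $o(1)$ of a fixed point.

It remains to construct the ordered states. At a fixed point with $m>0$, put $J=-m\,\partial_vM\ge0$. By (\ref{Ku}) and $u^2\le K$, we have $u\,\partial_uK\le2K$. Together with $v\ge\frac1{12}$ and $mK\le\artanh M$, this gives
\[
J=\frac{m^2(1-M^2)\,u\,\partial_uK}{2v}\le4(1-M^2)\artanh M\le2 .
\]
The trace and determinant of the Jacobian of $F$ satisfy
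\[
\det=\frac{5J}{12}<1,\qquad
1+\operatorname{tr}+\det=\frac{1+\partial_tM}2+\frac J4,\qquad
1-\operatorname{tr}+\det=\frac{3-\partial_tM}2+\frac{7J}{12}.
\]
The second expression is positive because $\partial_tM>0$. The third is half the derivative of $3m-M$ along $v=(1+7m^2)/12$, which is positive because $\kappa_{\rm T}'>0$. Both eigenvalues therefore lie inside the unit circle. Hence there are arbitrarily small closed ellipses $\mathcal E$ around the fixed point which $F$ maps into their interiors.

Let $\mathcal K$ be the set of stationary input laws which have $(t,v)\in\mathcal E$, obey (\ref{white}), and satisfy
\begin{equation}\label{Lj}
\mathbb P(y_0\in I)\le8^{-j}+L_j|I|\qquad\text{for all open sets $I$ and all $j\ge1$.}
\end{equation}
The constants $L_j\ge2$ may depend on $d$ and are chosen below. The set $\mathcal K$ is convex and weakly compact. It contains the sequence of independent uniform variables with the mean and variance of the fixed point.

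By (\ref{reg}) with $r=\frac1{20}$, every output obeys (\ref{Lj}) for $j=1$ if $L_1$ is a large constant. If the input obeys (\ref{Lj}) for some $j$, its marginal is a part with density at most $L_j$ plus a remainder of mass at most $8^{-j}$. Independence of the $d$ copies gives $P_r\le8^{-jd}+CdL_jr$. Choose $r$ so small that twice this bound is at most $8^{-j-1}$. By (\ref{ac}), the output obeys (\ref{Lj}) for $j+1$, with $L_{j+1}=C/r$.

With these constants and (\ref{F}), all outputs of an input in $\mathcal K$ lie in $\mathcal K$ for large $d$. The set of outputs is nonempty and convex. The correspondence has a closed graph, because the bounds (\ref{ac}) just obtained are uniform on $\mathcal K$. A correspondence with these properties on a compact convex subset of a locally convex space has a fixed point \cite{gli}.

Take such a fixed point, and draw the trajectory of each site from the associated response, conditionally on the field of its children. This defines consistent laws on trees of finite depth, and hence a homogeneous state. Reflection gives the opposite state. The same ellipse serves for nearby values of $\kappa$, so we have proved the following.

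\begin{theorem}
Consider the deterministic system (\ref{cml}) on the directed $d$-ary tree, with $3dg=1+\kappa/\sqrt d$. For $\kappa>u_c/3$, let $m_{\rm T}(\kappa)$ be the unique root of (\ref{kt}) in $(0,\frac13)$.
\begin{enumerate}
\item For fixed $\kappa\le u_c/3$, the magnetisations of all homogeneous states tend to $0$ as $d\to\infty$. For fixed $\kappa>u_c/3$, they can accumulate only at $0$ and $\pm m_{\rm T}(\kappa)$.
\item For $\kappa$ in any compact subset of $(u_c/3,\infty)$ and all sufficiently large $d$, there are homogeneous states with magnetisations $\pm m_{\rm T}(\kappa)+o(1)$. In particular, (\ref{cml}) has two invariant measures with opposite nonzero magnetisations and absolutely continuous finite-dimensional marginals.
\end{enumerate}
\end{theorem}

\section{Conclusions}

At large $d$, the bifurcation scenario of \cite{lj} is now established for stationary densities without numerical truncation, and the ordering survives when the approximation is removed on a tree. Equation (\ref{M}) explains why the coupling is ferromagnetic. A positive field widens the positive well. This lowers the density at its turning point and raises its margin against the noise. Both effects reduce the escape from that well.

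The two contributions to $c_3$ in (\ref{coef}) are about $4.32$ and $-3.47$. The negative one arises because order reduces the variance of the field. This near cancellation is consistent with the proximity to a subcritical bifurcation noticed in \cite{lj}. Extrapolated to $d=3$, Theorem 1 gives $g_c\approx0.155$, against their value $0.1496$.

The factor two between the shifts has a simple origin. At $m=0$ the variance of $f$ is $\frac1{12}+\frac14$, where the second part comes from the choice of well. Mean-field theory redraws that choice at every step. In the true dynamics it changes slowly and cancels from $N$, so the effective noise amplitude is halved.

Several questions remain. Our lower bound on $d$ is not explicit, and neither $d=3$ nor the square lattice is covered. We have classified stationary states but have not determined their stability under time evolution. On the tree, the threshold and the vanishing of $m$ below it are obtained only as $d\to\infty$. The exponents at fixed $d$ are proved only for the mean-field equation.

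\end{document}
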